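\documentclass{appolb}
\usepackage{amsmath,amssymb}
\newcommand{\bb}{(\beta\beta)_{0\nu}}
\newcommand{\mee}{|\langle m_\nu\rangle|}
\newcommand{\Prob}{{\cal P}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Supernova burst, neutrino oscillations and double beta decay:
can sterile neutrinos hide the Majorana nature?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A null search for neutrinoless double beta decay can exclude Majorana
neutrinos only if $\mee$ is bounded from below. When light sterile states
are admitted, laboratory data give no such bound. We show that it returns,
for any number of states below 10~eV and without cosmological input, if the
neutronization burst of a Galactic supernova is seen in active neutrinos.
The argument rests on two inequalities for propagation in a smooth
envelope, valid for overlapping and degenerate resonances. For a standard
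density profile, all sterile states above 0.5~eV together then shift $\mee$
by less than 0.5~meV in either mass ordering. In the normal ordering the
shift is below 0.06~meV for states above 1~eV. With no condition on the
spacing of the sterile masses, the inverted ordering requires $\mee>13$~meV.
\end{abstract}

\section{Introduction}

Oscillation experiments have measured two neutrino mass splittings and three
mixing angles with good precision. They do not tell us whether neutrinos are
Dirac or Majorana particles. The most sensitive test is neutrinoless double
beta decay, $\bb$, for which KamLAND-Zen gives \cite{KZ}
\begin{equation}
\mee=\Big|\sum_k U_{ek}^2m_k\Big|<(28-122)\ {\rm meV},
\end{equation}
depending on the nuclear matrix element.

Czakon, Studnik, Zra\l ek and Gluza \cite{CSZG} showed how a negative result
can be used. The moduli $|U_{ek}|$ and the masses fix the smallest $\mee$
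that the Majorana phases allow. An experimental limit below this value
excludes Majorana neutrinos in the given mass scheme. They treated schemes
with three and four neutrinos. For three neutrinos the minimum is now well
known \cite{PP}.

The test fails when the number of neutrinos is left open. A single sterile
state can cancel the three known contributions \cite{cancel,JPS}, and this
remains possible after the JUNO and KATRIN results \cite{YL}. Schemes with
two sterile states are studied in \cite{five}. Cosmology restricts such
states \cite{cosmo}, but its limits depend on the thermal history and on the
absence of new interactions among sterile neutrinos.

Here we use another observation. Electron neutrinos leaving a supernova
convert resonantly into sterile states \cite{Nunokawa}, and the
neutronization burst then disappears. This was analysed for one sterile state
by Esmaili, Peres and Serpico \cite{EPS} and by Tang, Wang and Wu \cite{TWW}.
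Supernova conversions with two sterile states were considered in \cite{CHR}.
These works treat the resonances one after another, or solve particular
models numerically. Neither method bounds a sum over an unknown number of
states, whose resonances may overlap and interfere. For much heavier sterile
neutrinos, a limit on their share in $\bb$ was obtained from supernova
cooling in \cite{BBM}.

We derive upper bounds on the surviving part of the burst for any number of
sterile states, mixing with all three flavors. The exponent in the main bound
contains $\sum_I|U_{eI}|^2m_I$, which is the largest amount by which these
states can change $\mee$. An observed burst therefore extends the test of
\cite{CSZG} to $3+n$ neutrinos. To our knowledge the inequalities and this
use of them are new. The continuation of the evolution equation along
dissipative paths in complex time is an old tool \cite{complex}. We apply it
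to norms, so that no level has to be followed and no constant depends on $n$.

In Section 2 we describe the propagation and obtain the basic estimate.
Section 3 collects the laboratory and supernova input. Section 4 contains the
two inequalities and the resulting restrictions on Majorana neutrinos.
Conclusions are given in Section 5.

\section{Propagation of $3+n$ neutrinos in a stellar envelope}

Let $m_0$ be the smallest of the $3+n$ masses and put
\begin{equation}
a_k=m_k^2-m_0^2\in[0,a_{\max}],\qquad w_k=|U_{ek}|^2,\qquad \sum_kw_k=1 .
\end{equation}
We denote by $A$ the operator with eigenvalues $a_k$ on the mass states. The
projectors on $\nu_e$ and on the $(\nu_\mu,\nu_\tau)$ plane are $P_e$ and
$P_x$. We also use $P_a=P_e+P_x$ and $P_\perp=1-P_e$. After a common phase is
removed, a neutrino of energy $E$ obeys
\begin{equation}
2iE\,\frac{d\chi}{dr}=K\chi,\qquad K=A-v(r)P_\perp-u(r)P_x,
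\label{eom}
\end{equation}
where $v=2\sqrt2\,EG_F(n_e-n_n/2)$ and $u=\sqrt2\,EG_Fn_n$. The neutrino is in
the state $|e\rangle$ at a radius $r_p$. We call $\Prob(a)$ the probability
that it leaves the star in a state with $a_k\le a$.

Some smoothness of the profile is necessary, because a sudden fall of the
density converts nothing. We assume that for $r\ge r_p$
\begin{equation}
r\,v(r)=\int_0^\infty\frac{d\mu_v(x)}{1+(r/x)^p},\qquad
r\,u(r)=\int_0^\infty\frac{d\mu_u(x)}{1+(r/x)^p},
\label{class}
\end{equation}
with positive measures and some $p\ge2$. In words, $rv$ and $ru$ are
arbitrary falling functions, smoothed over a range $1/p$ in $\ln r$. Steps of
this width may occur anywhere. Every power law $v\propto r^{-k}$ with
$1<k<p+1$ is included, with $d\mu_v\propto x^{-k}dx$. For $r<r_p$,
Eq.~(\ref{class}) is only a mathematical continuation.

Both potentials are analytic in the sector
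\begin{equation}
|\arg r|\le\phi\equiv\frac{\pi}{3p}\le\frac{\pi}{6}.
\end{equation}
There the kernel is $1/(1+se^{i\theta})$, with $s>0$ and $|\theta|\le\pi/3$.
Its argument lies between $0$ and $-\theta$. Its real part is at least
$\frac12(1+s)^{-1}$, and its modulus is at most $\frac2{\sqrt3}(1+s)^{-1}$.
For $-\phi\le\arg r\le0$ we thus have
\begin{equation}
0\le\arg(rv)\le\frac\pi3,\qquad
\re(rv)\ge\frac12|r|\,v(|r|),\qquad
|v(r)|\le\frac2{\sqrt3}\,v(|r|),
\label{sector}
\end{equation}
and the same for $u$.

In the derivations we may take the measures finite and supported away from
$x=0$. Indeed, removing their part at $x<x_0$ changes the potentials by an
amount whose integral over $r\ge r_p$ vanishes as $x_0\to0$, and the bounds
pass to this limit. Then $rK=K_0+O(r)$ at small $r$, where $K_0$ is Hermitian
and $K_0|e\rangle=0$. In the variable $\ln r$ the remainder is integrable, and
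the Dyson series gives a solution, analytic in the sector, with
\begin{equation}
\chi(r)=|e\rangle+O(r).
\end{equation}
From now on $\chi$ is this solution. On the real axis $\|\chi\|=1$.

We first compare $\chi$ with the physical state. The potentials decrease, so
on the real axis $d\langle K\rangle/dr=\langle K'\rangle\ge0$. Also
$\langle K\rangle\to A_{ee}$ for $r\to0$. With $d=\|P_\perp\chi\|$ this gives
\begin{equation}
v\,d^2\le\langle A\rangle-A_{ee}\le2\,\|A|e\rangle\|\,d+a_{\max}d^2 .
\end{equation}
If $v(r_p)>a_{\max}$, it follows that
\begin{equation}
d(r_p)\le\epsilon\equiv
\frac{2\big(\sum_kw_ka_k^2\big)^{1/2}}{v(r_p)-a_{\max}} .
\label{eps}
\end{equation}
The projectors on $|e\rangle$ and on $\chi(r_p)$ differ in norm by $d(r_p)$,
and unitary evolution preserves this distance. If $\Prob_\chi$ is the
probability computed with $\chi$, then
\begin{equation}
\sqrt{\Prob(a)}\le\sqrt{\Prob_\chi(a)}+\epsilon .
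\label{compare}
\end{equation}

Now let us follow $\chi$ along the ray $r=te^{-i\phi}$ and define
\begin{equation}
b(t)=\frac{\im\big[e^{-i\phi}v(te^{-i\phi})\big]}{\sin\phi}>0 .
\end{equation}
For a power law $b=v(t)\sin[(k-1)\phi]/\sin\phi$. By Eq.~(\ref{sector}) the
term with $u$ can only decrease the norm, so
\begin{equation}
\frac{d}{dt}\|\chi\|^2\le
-\frac{\sin\phi}{E}\,\langle\chi|A+bP_\perp|\chi\rangle .
\end{equation}
The operator on the right is bounded from below by the number
\begin{equation}
F(b)=\sum_kw_k\frac{a_kb}{a_k+b}.
\end{equation}
To see this, take a unit vector $\psi$. The Schwarz inequality in the mass
basis gives
\begin{equation}
b\,|\langle e|\psi\rangle|^2\le
\sum_k\frac{w_kb}{b+a_k}\,\big(b+\langle A\rangle\big)
=\Big(1-\frac Fb\Big)\big(b+\langle A\rangle\big),
\end{equation}
and hence $\langle A+bP_\perp\rangle\ge(F/b)(b+\langle A\rangle)\ge F$. We
arrive at the basic estimate
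\begin{equation}
\|\chi(te^{-i\phi})\|^2\le
\exp\Big[-\frac{\sin\phi}{E}\int_0^tF(b(t'))\,dt'\Big].
\label{ray}
\end{equation}
Every mass state adds a nonnegative term to the exponent, however close it is
to the others. No CP phase and no element $U_{\mu k}$ or $U_{\tau k}$ appears.

\section{Neutrino masses, elements $U_{ek}$ and supernova input}

\subsection{Oscillation experiments}

The three known states are labelled by $i$ and the additional ones by $I$.
We write
\begin{equation}
\eta=\sum_Iw_I,\qquad w_i=(1-\eta)\hat w_i,\qquad
\hat w=(c_{12}^2c_{13}^2,\ s_{12}^2c_{13}^2,\ s_{13}^2).
\end{equation}
From the global fit \cite{fit} we take $s_{12}^2=0.3033$, $s_{13}^2=0.0222$
and $\delta m_{21}^2=7.42\times10^{-5}$~eV$^2$. The splitting
$|\delta m_{31}^2|$ is $2.506\times10^{-3}$~eV$^2$ in the normal ordering (NO)
and $2.440\times10^{-3}$~eV$^2$ in the inverted one (IO). The fit favors NO.
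The largest and smallest known masses are $m_h$ and $(m_\nu)_{\min}$, and
$\hat m_\beta^2=\sum_i\hat w_im_i^2$.

For a set of heavy states with projector $\Pi_H$, let
$\zeta=\|P_a\Pi_H\|^2$ be the largest active content of their superpositions.
We assume
\begin{equation}
\eta\le0.05,\qquad \zeta\le1/4,\qquad m_I\le10\ {\rm eV},
\label{lab}
\end{equation}
where $\zeta$ refers to all states above $m_h$. The first number is the solar
limit for one sterile state \cite{solar,JPS}. We impose it on the sum, where
it plays the role of the CHOOZ limit in \cite{CSZG}. The last one is the mass
range of \cite{TWW}.

\subsection{Tritium beta decay}

KATRIN gives $\hat m_\beta<0.45$~eV \cite{KATRIN}. Its search for a sterile
state, together with reactor data, still allows for instance
$\sin^22\theta_{14}=0.0665$ at $\delta m_{41}^2=4$~eV$^2$ \cite{YL}. This
state has $w_4m_4\simeq34$~meV and can cancel $\langle m_\nu\rangle$
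completely in IO.

\subsection{Neutronization burst}

The burst consists almost entirely of $\nu_e$, and its size is well predicted
\cite{candle}. As in \cite{EPS,TWW}, we neglect neutrino--neutrino refraction
and the conversion at the inner zero of $v$. During the burst that zero lies
at the shock, where the passage is strongly nonadiabatic \cite{TWW}.

Let $f$ be the fraction of the burst that arrives as active neutrinos. Three
neutrinos give $f=1$ in both orderings. DUNE, Hyper-Kamiokande and JUNO can
tell this from a converted burst for a supernova within 10~kpc \cite{TWW}.
Light and heavy states lose coherence on the way, so
$f\le\Prob+\zeta(1-\Prob)$, where $\Prob$ refers to masses up to $m_h$.
Suppose that $f\ge5/8$ is measured between 10 and 20~MeV. Then at some energy
in this range
\begin{equation}
\Prob\ge1/2 .
\label{obs}
\end{equation}
This is the only information on the signal that we shall need.

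For numerical values we use the profile of \cite{EPS},
$\rho=10^{14}(r/{\rm km})^{-2.4}$~g/cm$^3$ with $n_e=n_n$. We take $p=2$ and
$r_p=100$~km. Then
\begin{equation}
v=u=3.8\times10^6\,\frac{E}{\rm MeV}\Big(\frac r{\rm km}\Big)^{-2.4}
{\rm eV}^2,\qquad \sin\phi=\frac12,\qquad b=1.34\,v .
\label{bench}
\end{equation}
In our energy range $v(r_p)>600$~eV$^2$ and $b(r_p)>800$~eV$^2$.
Eqs.~(\ref{eps}) and (\ref{lab}) give $\epsilon<0.09$.

\section{Double beta decay and limits on Majorana neutrinos}

With $\mu_i=\hat w_im_i$, three neutrinos allow $\mee$ between
\begin{equation}
\hat m_-=\max\Big(0,\ 2\max_i\mu_i-\sum_i\mu_i\Big)
\qquad{\rm and}\qquad \hat m_+=\sum_i\mu_i .
\end{equation}
For $3+n$ neutrinos the triangle inequality gives
\begin{equation}
(1-\eta)\hat m_--X\le\mee\le(1-\eta)\hat m_++X,\qquad X=\sum_Iw_Im_I .
\label{band}
\end{equation}
We have to bound $X$. This is done by leading the solution from the ray of
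Eq.~(\ref{ray}) back to the real axis, in two different ways.

\subsection{Schemes with an arbitrary spectrum}

Let us leave the ray at $t=t_0$ and go to infinity along the line
$r=x-i\sigma$, where $\sigma=t_0\sin\phi$. By Eq.~(\ref{sector}), $\im v\ge0$
and $\im u\ge0$ on this line. Therefore
\begin{equation}
E\frac{d}{dx}\|\chi\|^2=
-\im v\,\|P_\perp\chi\|^2-\im u\,\|P_x\chi\|^2\le0 .
\end{equation}
At large $x$ the potentials vanish and
$\chi(x-i\sigma)-e^{-\sigma A/2E}\chi(x)\to0$. The limit of the squared norm
on the line is thus at least $e^{-\sigma a/E}\Prob_\chi(a)$, for every $a$.
Together with Eqs.~(\ref{compare}) and (\ref{ray}) this gives the first
inequality,
\begin{equation}
\sqrt{\Prob(a)}\le e^{-\Gamma_1/2}+\epsilon,\qquad
\Gamma_1=\frac{\sin\phi}{E}\int_0^{t_0}\big[F(b(t))-a\big]dt .
\label{first}
\end{equation}
It holds for every $t_0>0$, every spectrum and every mixing matrix.

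We choose $t_0=r_p$ and $a=m_h^2-m_0^2$. Let $b\ge b_0$ for $t\le r_p$ and put
$\kappa=1+a_{\max}/b_0$. Then
\begin{equation}
F(b)\ge\sum_iw_ia_i-\frac{m_h^4}{b_0}+\frac1\kappa\sum_Iw_Ia_I .
\end{equation}
We insert this in $\Gamma_1$ and return to the unshifted masses. The terms
with $m_0$ add up to $(1-\kappa)\eta m_0^2\le0$ and can be dropped, so that
\begin{equation}
\sum_Iw_Im_I^2\le B\equiv\kappa\Big[m_h^2-(1-\eta)\hat m_\beta^2
+\frac{E\,\Gamma_1}{r_p\sin\phi}+\frac{m_h^4}{b_0}\Big].
\label{B}
\end{equation}
The Schwarz inequality now gives
\begin{equation}
X\le\sqrt{\eta B}.
\label{X1}
\end{equation}
If all $m_I\ge m_H$, we also have $X\le B/m_H$ and $\eta\le B/m_H^2$.

With the input of Section 3, Eqs.~(\ref{obs}) and (\ref{first}) require
$\Gamma_1<1$. Then $\kappa<1.13$, the third term in the bracket is below
$8\times10^{-5}$~eV$^2$, and the fourth is negligible.

In IO the electron neutrino consists mostly of the two heavier states, and
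$m_h^2-\hat m_\beta^2$ is only $1.06\times10^{-4}$~eV$^2$. For $m_3=0$ we find
$X<4.2$~meV, against $\hat m_-=18.8$~meV. The left side of Eq.~(\ref{band})
has a shallow minimum near $m_3=3$~meV and grows beyond it. Hence
\begin{equation}
\mee>13\ {\rm meV}\qquad\mbox{(IO, any $n$, any spectrum).}
\label{IO}
\end{equation}
For $m_H=0.5$~eV and $m_0\le0.1$~eV, the use of $\eta\le B/m_H^2$ in
Eq.~(\ref{B}) gives $B<2.25\times10^{-4}$~eV$^2$. Then $X<0.45$~meV and
$\eta<10^{-3}$.

In NO we have $m_h^2-\hat m_\beta^2\simeq2.4\times10^{-3}$~eV$^2$, and
Eq.~(\ref{X1}) gives only $X\lesssim12$~meV at small $m_1$. This is too weak
for a hierarchical spectrum. The large term comes from the constant $a$ in
$\Gamma_1$, which we now remove.

\subsection{Schemes with a gap}

Suppose that the states form a light group $L$, with $a_k\le a_L$, and a heavy
group $H$, with $a_k\ge a_H$. Each group may contain any number of states.
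Let $r_1$ be a radius at which $v_1=v(r_1)$ and $u_1=u(r_1)$ satisfy
\begin{equation}
4a_L<v_1\le a_H/20,\qquad u_1\le a_H/20,
\label{gap}
\end{equation}
and let $\zeta\le1/4$ for the heavy group. We define
\begin{equation}
c=\sum_Lw_ka_k,\qquad Q=\sum_Lw_ka_k^2,\qquad \Theta=\sum_H\frac{w_k}{a_k},
\end{equation}
\begin{equation}
\Lambda=c+\frac{4Q}{v_1}+10\,v_1^2\,\Theta .
\end{equation}
By Eq.~(\ref{gap}) the three terms of $\Lambda$ are at most $v_1/4$, $v_1/4$
and $v_1/2$, so $\Lambda\le a_H/20$.

We leave the ray at $t=r_1$ and follow the arc $r=r_1e^{i\alpha}$, from
$\alpha=-\phi$ to $0$. On the arc the heavy components $\chi_H=\Pi_H\chi$ grow
faster than the light ones $\chi_L=\Pi_L\chi$. In place of the norm we
therefore consider
\begin{equation}
q=\|\chi_L\|^2-\tfrac19\|\chi_H\|^2 .
\end{equation}
Put $R=r_1\cos\alpha$, $z=rv$ and $y=ru$. Eqs.~(\ref{sector}) and (\ref{gap}),
with $R\ge\frac{\sqrt3}2r_1$, give
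\begin{equation}
\frac{\re z}{R}\ge\frac{v_1}2,\qquad |z|\le\frac43Rv_1,\qquad
|z|,|y|\le\frac{Ra_H}{15},\qquad \re y\ge\frac{|y|}2 .
\label{arc}
\end{equation}
Since $2E\,d\chi/d\alpha=rK\chi$, we have
\begin{equation}
E\frac{dq}{d\alpha}=R\big(\langle A\rangle_L-\tfrac19\langle A\rangle_H\big)
-q\,\re z+T_e+T_x,
\label{dq}
\end{equation}
where $\langle A\rangle_{L}=\langle\chi_L|A|\chi_L\rangle$, and likewise for
$H$. The last two terms are
\begin{eqnarray}
T_e&=&\re\big[z\,\langle\chi_L-\tfrac19\chi_H|P_e|\chi\rangle\big],\nonumber\\
T_x&=&-\re\big[y\,\langle\chi_L-\tfrac19\chi_H|P_x|\chi\rangle\big].
\end{eqnarray}

Let $\xi=\langle e|\chi_L\rangle$ and $\omega=\langle e|\chi_H\rangle$. The
Schwarz inequality gives $|\omega|^2\le\Theta\langle A\rangle_H$, and so
\begin{eqnarray}
T_e&\le&\re z\,|\xi|^2+\tfrac{10}9|z||\xi||\omega|\nonumber\\
&\le&\re z\,|\xi|^2+\frac{50|z|^2\Theta}{9R}|\xi|^2
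+\frac R{18}\langle A\rangle_H\nonumber\\
&\le&\re z\,|\xi|^2+10Rv_1^2\Theta\|\chi_L\|^2+\frac R{18}\langle A\rangle_H .
\end{eqnarray}
With $g=\|P_x\chi_L\|$ and $h=\|P_x\chi_H\|$ we find in the same way
\begin{equation}
T_x\le|y|\big(-\tfrac12g^2+\tfrac{10}9gh+\tfrac19h^2\big)
\le\tfrac{59}{81}|y|h^2\le\tfrac{59}{81}\zeta|y|\,\|\chi_H\|^2 .
\end{equation}
The mixing of heavy states with $\nu_\mu$ and $\nu_\tau$ has thus been moved
entirely into the coefficient of $\|\chi_H\|^2$. The heavy terms in
Eq.~(\ref{dq}) add up to at most
\begin{equation}
-\frac{Ra_H}9\Big[\frac12-\frac1{15}\Big(1+\frac{59}9\zeta\Big)\Big]
\|\chi_H\|^2\le-\frac{R\Lambda}9\|\chi_H\|^2 ,
\label{heavy}
\end{equation}
because the bracket exceeds $0.3$.

For the light terms put $\beta=\re z/R\ge v_1/2>2a_L$. Let $\lambda$ be the
largest eigenvalue of $\Pi_L(A+\beta P_e)\Pi_L$. If $\lambda>\beta$, it solves
$1=\beta\sum_Lw_k/(\lambda-a_k)$. Multiplying by $\lambda$ we get
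\begin{equation}
\lambda=\beta\sum_Lw_k+\beta\sum_L\frac{w_ka_k}{\lambda-a_k}
\le\beta+c+\frac Q{\beta-a_L}\le\beta+c+\frac{4Q}{v_1}.
\end{equation}
The final bound is trivial if $\lambda\le\beta$. The light terms are therefore
at most $R\Lambda\|\chi_L\|^2$. Adding Eq.~(\ref{heavy}) we obtain
\begin{equation}
E\frac{dq}{d\alpha}\le R\Lambda\,q .
\end{equation}
We integrate this with $\int R\,d\alpha=r_1\sin\phi$. At the start of the arc
$q\le\|\chi\|^2$, which is bounded by Eq.~(\ref{ray}). At its end
$\|\chi\|=1$, and so
\begin{equation}
\|\chi_L(r_1)\|^2\le\frac{1+9e^{-\Gamma_2}}{10},\qquad
\Gamma_2=\frac{\sin\phi}E\int_0^{r_1}\big[F(b(t))-\Lambda\big]dt .
\label{atr1}
\end{equation}

It remains to follow the real axis from $r_1$ outwards. The operator $K$
differs by a multiple of unity from $A+V$, where $V=vP_e-uP_x$. For $r\ge r_1$
the eigenvalues of $A+V$ form a lower group below $a_H/16$ and an upper group
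above $19a_H/20$. Let $\Pi(r)$ project on the lower group. It has the rank of
$\Pi_L$ and tends to $\Pi_L$ at infinity.

We use the following standard estimate \cite{DK}. If the spectrum of one
Hermitian matrix $M_1$ lies above that of another $M_2$ by at least $\Delta$,
then $M_1Y-YM_2=Z$ implies $\|Y\|\le\|Z\|/\Delta$. Applied to $Y=\Pi_H\Pi$
it gives
\begin{equation}
\|\Pi-\Pi_L\|\le\frac{\sqrt\zeta\,a_H/20}{15a_H/16}<0.027 .
\end{equation}
Applied to $Y=(1-\Pi)\Pi'$, with $V'=P_aV'$ and $\|(1-\Pi)P_a\|<0.527$, it
gives
\begin{equation}
\int_{r_1}^\infty\|\Pi'\|\,dr\le
\frac{0.527\,(v_1+u_1)}{(19/20-1/16)\,a_H}<0.060 .
\end{equation}
As $\Pi$ commutes with $K$, the norm $\|\Pi\chi\|$ changes at a rate of at
most $\|\Pi'\|$. Combining these two errors with Eqs.~(\ref{compare}) and
(\ref{atr1}), we reach the second inequality,
\begin{equation}
\sqrt{\Prob(a_L)}\le\sqrt{\frac{1+9e^{-\Gamma_2}}{10}}+0.09+\epsilon .
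\label{second}
\end{equation}

The constant $c$ in $\Lambda$ cancels the leading light part of $F$. To make
this explicit, assume that inside $r_1$ the profile rises at least like an
inverse square,
\begin{equation}
b(t)\ge v_1\,(r_1/t)^2\qquad{\rm for}\quad t\le r_1 .
\end{equation}
This is true for the power laws with $k\ge2$. A light state then contributes
at least $w_kr_1(a_k-a_k^2/3v_1)$ to $\int F\,dt$. A heavy state contributes
at least
\begin{equation}
w_kr_1\sqrt{v_1a_k}\,\arctan\sqrt{a_k/v_1}\ge1.350\,w_kr_1\sqrt{v_1a_k}.
\end{equation}
Its part of $r_1\Lambda$ is
$10w_kr_1v_1^2/a_k\le0.112\,w_kr_1\sqrt{v_1a_k}$. Collecting the terms we have
\begin{equation}
\Gamma_2\ge\frac1{m_*}\Big[1.238\sum_Hw_k\sqrt{a_k}
-\frac{13\,Q}{3\,v_1^{3/2}}\Big],\qquad
m_*=\frac E{r_1\sqrt{v_1}\,\sin\phi}.
\label{main}
\end{equation}
Since $m_k\le\sqrt{a_k}\,(1+m_0^2/a_H)^{1/2}$, the sum in the exponent
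controls the heavy part of $X$.

This dependence on mass and mixing is the true one. For a single weakly mixed
state and $v=v_1r_1^2/r^2$, the Landau--Zener exponent is
$\pi r_1\sqrt{v_1}\,w_4m_4/2E$. For $p=2$ the corresponding term of
Eq.~(\ref{main}) is smaller by a factor of only 2.5. When there is just one
state, mixed only with $\nu_e$, the direct calculation of \cite{TWW} is of
course sharper.

Let us now take NO, with the three known states in $L$ and all the others
above $m_H\ge0.5$~eV. We put $a_H=m_H^2-m_0^2$ and $v_1=a_H/20$, and assume
$m_0\le0.1$~eV. Then Eq.~(\ref{gap}) holds and
$Q\le1.41\times10^{-7}$~eV$^4$. The profile of Eq.~(\ref{bench}) gives
$m_*<6\ \mu$eV. For example, $r_1=1.2\times10^4$~km at $m_H=0.5$~eV and
$E=20$~MeV. Eqs.~(\ref{obs}) and (\ref{second}) require $\Gamma_2<1.63$, so
\begin{equation}
\sum_Iw_I\sqrt{a_I}<8\ \mu{\rm eV}
+45\ \mu{\rm eV}\,\Big(\frac{1\ {\rm eV}^2}{a_H}\Big)^{3/2}.
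\end{equation}
For any number of sterile states this means
\begin{equation}
X<\left\{\begin{array}{ll}
0.40\ {\rm meV},&m_H=0.5\ {\rm eV},\\
0.06\ {\rm meV},&m_H=1\ {\rm eV},\\
0.014\ {\rm meV},&m_H=2\ {\rm eV},
\end{array}\right.
\label{NO}
\end{equation}
and $\eta\le X/m_H<10^{-3}$.

We can now insert these results in Eq.~(\ref{band}). The numbers below are
direct evaluations of the formulas at the best-fit oscillation parameters, and
they assume that the burst has been seen as in Eq.~(\ref{obs}). ``With a gap''
means that all additional states lie above 0.5~eV. For these schemes, values
$m_0>0.1$~eV are removed in each case by the bounds of Section 4.1.

\begin{enumerate}
\item[A)] Present limit with the most favorable matrix element,
$\mee<28$~meV.
\begin{itemize}
\item In NO, Majorana neutrinos need $(m_\nu)_{\min}<80$~meV with a gap and
$(m_\nu)_{\min}<122$~meV for an arbitrary spectrum. The three-neutrino value
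is 79~meV.
\item In IO the corresponding limits are 61 and 86~meV. The three-neutrino
value is 59~meV.
\end{itemize}
\item[B)] If ton-scale experiments find $\mee<10$~meV:
\begin{itemize}
\item IO is excluded for Majorana neutrinos, for any $n$ and any spectrum.
\item In NO, Majorana neutrinos need $(m_\nu)_{\min}<32$~meV with a gap and
$(m_\nu)_{\min}<67$~meV otherwise. The three-neutrino value is 31~meV.
\end{itemize}
\item[C)] If a later experiment finds $\mee<1$~meV:
\begin{itemize}
\item NO with $m_1=0$, where $\hat m_-=1.44$~meV, is excluded for Majorana
neutrinos in every scheme with a gap.
\item For $m_H=1$~eV, Majorana neutrinos survive only for $m_1$ between 0.5 and
8.5~meV. The three-neutrino window is $0.6-8.4$~meV.
\end{itemize}
\end{enumerate}

The upper edge of Eq.~(\ref{band}) is restored as well. In NO with $m_1=0$,
no number of sterile states between 0.5 and 10~eV can raise $\mee$ above
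4.1~meV.

The conclusions depend only mildly on the smoothness parameter. For $p=10$,
which admits steps about 10\% wide in radius, $1/\sin\phi$ grows by a factor
of 4.8. With the other inputs unchanged, Eq.~(\ref{IO}) becomes
$\mee>11$~meV, and the limits in Eq.~(\ref{NO}) grow by about 0.03~meV.

\section{Conclusions}

Light sterile neutrinos can cancel the $\bb$ amplitude only through the sum
$\sum_I|U_{eI}|^2m_I$. The same sum makes the neutronization burst of a
supernova disappear. Eqs.~(\ref{first}), (\ref{second}) and (\ref{main}) turn
this connection into inequalities that hold for any number of states, without
a separation of the resonances or an expansion in the mixing angles.

If the burst is seen, states between 0.5 and 10~eV change the three-neutrino
range of $\mee$ by less than 0.5~meV. Laboratory data allow tens of meV. In the
inverted ordering a lower bound of 13~meV survives for every spectrum. The
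exclusion of Majorana neutrinos by a null experiment then no longer requires
the number of light neutrinos to be known, nor any assumption about the early
Universe.

These limits are conditional, since the burst has not yet been observed. They
rest on i) a profile of the form (\ref{class}), which leaves out small-scale
turbulence, ii) the treatment of the source and the standard interactions of
Sections 2 and 3, and iii) the conditions (\ref{lab}). States above 10~eV,
strongly mixed pseudo-Dirac partners and other decay mechanisms are not
covered. In the normal ordering without a gap we have only the weaker bound
(\ref{X1}). The three-neutrino cancellation at $m_1$ of a few meV remains, and
so does the uncertainty of the nuclear matrix elements.

\end{document}
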